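# The exact price of multiplicity in a sensitivity analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many matched pairs are needed to find a treatment effect among $K$ outcomes when the family-wise error rate must be controlled despite a hidden bias of magnitude $\Gamma$. The answer is exact to first order, covers every distribution of the affected outcome, and bounds every valid procedure. If few outcomes are affected and the rest are independent, the allowances for bias and multiplicity do not compound. An effect can then be found precisely when it would survive a Bonferroni correction in a randomized experiment and, separately, an uncorrected sensitivity analysis. If many outcomes are affected or dependent, their cost is given by an explicit rate-distortion function, and it can be an arbitrarily small fraction of the Bonferroni cost. A single procedure, valid in finite samples under arbitrary dependence, attains these limits. We also obtain the exact rates of sample splitting and cross-screening, which fall short. A second theorem gives the limit for sign data when each hypothesis has its own bias, as with many treatments.

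## 1 Introduction: paying for bias and for multiplicity

### 1.1 The two allowances need not compound

An investigator who reports the most striking of many outcomes in an observational study faces two objections. The association may be the luckiest of many, and it may reflect how people came to be treated. The usual reply computes the largest $P$-value that a bias of magnitude $\Gamma$ could produce and multiplies it by the number $K$ of outcomes.

Zhao, Small and Rosenbaum (2018) observed that this is wasteful. They proposed cross-screening, in which each half of the sample plans the analysis of the other. They found that it sometimes beats the Bonferroni method and sometimes loses, and they described their evaluation as incomplete. Behind that comparison lies a more basic question: what must any method pay for examining $K$ outcomes in a sensitivity analysis?

The answer involves three constants. Let $Y$ be a treated-minus-control pair difference in the affected outcome. Let $\pi$ be the conditional probability, given $|Y|$, of its more likely sign, with $\pi=1/2$ when $Y=0$. Write $h(x)=-x\log x-(1-x)\log(1-x)$, write $d(x,y)$ for the Kullback–Leibler divergence between Bernoulli distributions with means $x$ and $y$, and put $\kappa=\Gamma/(1+\Gamma)$. Define

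$$
C=\log 2-\mathrm E\,h(\pi),\qquad R_\Gamma=h(\kappa)-\mathrm E\,h\{\max(\pi,c)\},\qquad D_\Gamma=\mathrm E\,d\{\max(\pi,\kappa),\kappa\},\tag{1}
$$

where $c$ is the smallest number in $[1/2,1]$ with $\mathrm E\max(\pi,c)\ge\kappa$. Then $D_\Gamma\le R_\Gamma\le C$, with equality at $\Gamma=1$.

To first order, the Bonferroni method at level $\alpha$ needs $\log(K/\alpha)/D_\Gamma$ pairs, even with the best test statistic. Theorem 3 shows that if few outcomes are affected and the rest are independent, the number of pairs that is necessary and sufficient is

$$
\max\left\{\frac{\log(K/\alpha)}{C},\ \frac{\log(1/\alpha)}{D_\Gamma}\right\}.\tag{2}
$$

The first term does not involve $\Gamma$, and the second does not involve $K$. If as many as $S$ outcomes may have arbitrary effects and arbitrary dependence, then at a fixed level the number is

$$
\max\left\{\frac{\log K}{C},\ \frac{\log S}{R_\Gamma}\right\}.\tag{3}
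$$

The case $S=K$ assumes nothing about the other outcomes. The theorem treats $K$, $S$ and $\alpha$ jointly, with (2) and (3) as special cases.

### 1.2 Outline: one procedure; a limit for all procedures

After a numerical example, §2 defines a procedure and proves that it controls the family-wise error rate. Section 3 gives the notation needed to evaluate it. Section 4 proves that it attains the limit and that nothing does better. Section 5 evaluates the Bonferroni method, sample splitting and cross-screening. Section 6 considers many treatments, where the limit is different.

### 1.3 Example: an effect seen in four pairs out of five

Suppose $\Pr(Y>0\mid |Y|)=0.8$, so the effect can be distinguished from any bias with $\Gamma<4$. Table 1 evaluates the limiting formulas at a fixed level.

**Table 1.** Additional pairs needed for each tenfold increase in $K$, as $K\to\infty$.

| $\Gamma$ | Bonferroni | Best possible, other outcomes arbitrary | Cross-screening, one outcome affected | Best possible, one outcome affected |
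|---|---|---|---|---|
| 1 | 12 | 12 | 12 | 12 |
| 2 | 53 | 17 | 19 | 12 |
| 3 | 329 | 37 | 23 | 12 |
| 3.5 | 1572 | 79 | 24 | 12 |

As $\Gamma\uparrow4$, the constant $R_\Gamma$ vanishes linearly and $D_\Gamma$ quadratically. The loss from using the Bonferroni method is therefore unbounded, even when every outcome may be affected and there is nothing to screen out.

## 2 What is the common-bias adjustment?

### 2.1 The procedure and its validity

There are $I$ pairs. Let $V_i=1$ if the first member of pair $i$ is treated and $V_i=-1$ otherwise. Let $X_{ik}$ be the first member's response minus the second member's for outcome $k$, so that $Y_{ik}=V_iX_{ik}$. Write $\mathcal F$ for all potential outcomes and covariates. The hypothesis $H_k$ of no effect on outcome $k$ implies that $X_{1k},\dots,X_{Ik}$ are fixed by $\mathcal F$.

In the model of Rosenbaum (1987), the $V_i$ are independent given $\mathcal F$, with

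$$
1-\kappa\le\Pr(V_i=1\mid\mathcal F)\le\kappa.\tag{4}
$$

A procedure is any rule, possibly randomized, that uses the assignments and responses to reject some hypotheses. It is *valid* if the conditional probability of rejecting any true $H_k$ is at most $\alpha$, for every $\mathcal F$ and every assignment distribution satisfying (4).

The common-bias adjustment has four steps.

**Step 1.** Let $L=\lceil\frac12\log_2I\rceil$. Round each $|X_{ik}|$ up to a multiple of $2^{-L}$, cap it at $L$, and restore its sign, obtaining $x_{ik}$. There are $m=2L2^L+1$ possible values, and hence at most $N=(I+1)^m$ possible histograms. Note that $\log N=o(I)$.

**Step 2.** Let $\widehat Q_k$ be the histogram, that is, the empirical distribution, of $V_1x_{1k},\dots,V_Ix_{Ik}$.

**Step 3.** For each $u\in\{-1,1\}^I$, let $\Pr_u$ describe independent artificial assignments $V_i^*$ that equal $u_i$ with probability $\kappa$. Holding every $x_{ij}$ fixed, let $Q_j^*$ be the histogram of $V_1^*x_{1j},\dots,V_I^*x_{Ij}$.

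**Step 4.** Reject $H_k$ if $\widetilde P_k\le\alpha$, where

$$
\widetilde P_k=N\max_u{\Pr}_u\big(Q_j^*=\widehat Q_k\text{ for some }j\le K\big).\tag{5}
$$

**Proposition 1.** *The common-bias adjustment is valid for all $I\ge 2$ and $K\geq1$.*

**Proof.** Fix $\mathcal F$, and let $\psi(Q)$ be the probability that some true hypothesis has histogram $Q$. This probability is affine in each assignment probability, so its maximum over (4) occurs at some $\Pr_u$. Including the false hypotheses in (5) only enlarges the event. Hence $\widetilde P_k\ge N\psi(\widehat Q_k)$ for every realization of the data.

A false rejection therefore requires a true hypothesis to have a histogram with $\psi(Q)\le\alpha/N$. There are at most $N$ such histograms, so this has probability at most $\alpha$. ∎

### 2.2 Aspects of the procedure

In (5), all outcomes share one pattern of bias $u$ and one assignment $V^*$. One $u$ cannot be aligned with many unrelated outcomes. Many outcomes can be aligned with $u$ only by resembling one another, and then they tend to be extreme for the same $V^*$. These two facts produce the two terms in (3).

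Direct evaluation of (5) takes about $4^IK$ operations, which is polynomial in $K$ when $I$ is proportional to $\log K$. Still, this cost and the factor $N$ make (5) a benchmark, not a method for routine use. Its purpose is to show that the limit can be reached without knowing which outcomes are affected or how they are related.

### 2.3 Connections with earlier work

Fogarty and Small (2016) introduced the requirement that one bias serve for all outcomes. Formula (5) combines their idea with the adjustment of Westfall and Young (1993) and with Hoeffding's (1965) use of histograms to obtain optimal tests. Without hidden bias, Meinshausen, Maathuis and Bühlmann (2011) showed that the Westfall–Young method matches an oracle threshold under sparsity and block dependence.

Design sensitivity and Bahadur efficiency for sensitivity analyses are due to Rosenbaum (2004, 2015). For one outcome, $D_\Gamma$ is the classical divergence bound on the rate of a test (Bahadur 1971). Frazier, Heng and Zhou (2026) study these criteria for particular tests of several outcomes.

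Heller, Rosenbaum and Small (2009) introduced split samples to this setting. Yin and Small (2026) and Gui et al. (2026) seek the best planning fraction. We know of no earlier work that identifies the best rate over all procedures as $K$ grows.

The tools come from information theory. The constant $C$ is the capacity of the channel from treatment to pair difference. The constant $R_\Gamma$ is a variant of Shannon's (1959) rate-distortion function, and (6) below is akin to the exponent of Marton (1974). The uniform bound in §4.2 uses a device from the theory of arbitrarily varying channels (Csiszár and Narayan 1988). Section 4.3 uses the soft covering argument of Wyner (1975) and Han and Verdú (1993).

## 3 Notation for favorable situations and for information

### 3.1 Favorable situations with many outcomes

In a *favorable situation*, the pairs are independent draws from a population and there is no bias, so the $V_i$ are fair coins independent of $\mathcal F$. The investigator does not know this and must allow for (4).

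Say that the situation has *complexity at most $S$* if the outcomes can be divided into at most $S$ groups, each of one of two kinds:

- a single outcome, about which nothing is assumed;
- a set of unaffected outcomes whose differences $X_{ik}$ are mutually independent and symmetric about zero.

Symmetry is automatic if the members of each pair are numbered at random. Dependence between groups is unrestricted, and the groups are unknown.

Every situation has complexity at most $K$. If $S_1$ outcomes are affected and the rest form independent blocks of size at most $S_2$, the complexity is at most $S_1+S_2$, since each group can take one outcome from each block. The simulations of Zhao et al. (2018) have complexity at most 3.

Fix a distribution $G$ that is not symmetric about zero. The *guaranteed power* of a procedure is the infimum of its probability of rejecting $H_k$, over favorable situations of complexity at most $S$ and outcomes $k$ with $Y_{ik}\sim G$. We take $1\le S\le K$, with $S\ge2$ unless $K=1$.

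### 3.2 The information in a pair difference

For any distribution $Q$ of $Y$, define $\pi$ as in §1.1. For $\nu\in[1/2,1]$, let $c_\nu$ be the smallest $c\in[1/2,1]$ with $\mathrm E\max(\pi,c)\ge\nu$, so that $c_\nu\le\nu$. Put $g_\nu=\max(\pi,c_\nu)$ and

$$
R(Q,\nu)=h(\nu)-\mathrm E\,h(g_\nu),\qquad
B(Q,s)=\min_{1/2\le\nu\le1}\Big[d(\nu,\kappa)+\{R(Q,\nu)-s\}_+\Big].\tag{6}
$$

Write $C(Q)=R(Q,1/2)$. The constants in (1) refer to $Q=G$, so $C=C(G)$ and $R_\Gamma=R(G,\kappa)$. Write $B_\Gamma(s)=B(G,s)$.

In (6), $\nu$ is the fraction of assignments that fall as the bias favors. The first term is the cost of that fraction differing from $\kappa$. The second is the further luck required, less the amount supplied by a search among $e^{sI}$ outcomes.

**Lemma 2.**

*(i) Consider random pairs $(W,\xi)$ with $W=\pm1$, $\Pr(W=1)=\nu$ and $W\xi\sim Q$. The smallest mutual information between $W$ and $\xi$ is $R(Q,\nu)$, and it is attained.*

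*(ii) $R(Q,\nu)$ is continuous in $\nu$. It is positive and strictly decreasing while $\Pr(\pi>\nu)>0$, and zero thereafter.*

*(iii) If $\pi$ and $\pi'$ correspond to $Q$ and $Q'$ and are defined on one probability space, then $|R(Q,\nu)-R(Q',\nu)|\le h(\mathrm E|\pi-\pi'|)$.*

*(iv) $B_\Gamma(0)=D_\Gamma$, and $B_\Gamma(s)>0$ if and only if $s<R_\Gamma$.*

**Proof.** We first show that $g_\nu$ maximizes $\mathrm E\,h(g)$ among random variables with $\pi\le g\le1$ and $\mathrm Eg\ge\nu$. This is trivial for $\nu=1$. For $\nu<1$, put $\lambda=-h'(c_\nu)\ge0$. Then $g_\nu$ maximizes $h(g)+\lambda g$ pointwise over $[\pi,1]$, and either $\lambda=0$ or $\mathrm Eg_\nu=\nu$. So every $g$ with $\pi\le g\le 1$ satisfies

$$
\mathrm E\,h(g)\le\mathrm E\,h(g_\nu)+h'(c_\nu)(\mathrm Eg-\nu),\tag{7}
$$

which proves the claim.

(i) Let $Y=W\xi$, $w=\Pr(W=1\mid\xi)$ and $g=\mathrm E\{\max(w,1-w)\mid|Y|\}$. Then $\mathrm Eg\ge\mathrm Ew=\nu$. Also $g\ge\pi$, because the sign of $Y$ can be guessed at least as well from $\xi$ as from $|Y|=|\xi|$. By Jensen's inequality and (7), the conditional entropy of $W$ given $\xi$ is $\mathrm E\,h(w)\le\mathrm E\,h(g)\le\mathrm E\,h(g_\nu)$.

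For equality, give $|\xi|$ the distribution of $|Y|$. Given $|\xi|$, draw $W$ and the sign of $\xi$ independently, with $W=1$ having probability $g_\nu$. Since $1/2\le\pi\le g_\nu$, the distribution of the sign of $\xi$ can be chosen so that $W\xi\sim Q$. If $\mathrm Eg_\nu>\nu$, replace $(W,\xi)$ by $(-W,-\xi)$ according to an independent coin, chosen so that $\Pr(W=1)=\nu$. This preserves $W\xi$ and cannot lower the conditional entropy.

(ii) The variable $g_\nu$ increases with $\nu$ and has expectation $\max(\nu,\mathrm E\pi)$, which gives continuity. By (7), $\mathrm E\,h(g_\nu)$ is concave in $\nu$ with slope $h'(c_\nu)$. Thus $R$ has derivative $h'(\nu)-h'(c_\nu)$ almost everywhere. If $\nu>1/2$ and $\Pr(\pi>\nu)>0$, then $c_\nu<\nu$ and the derivative is negative. If $\pi\le\nu$ almost surely, then $g_\nu=\nu$ and $R=0$.

(iii) The variable $\max(g_\nu,\pi')$ is feasible in the maximization for $Q'$ and is within $|\pi-\pi'|$ of $g_\nu$. On $[1/2,1]$ we have $|h(x)-h(y)|\le h(|x-y|)$. Apply Jensen's inequality, then exchange $Q$ and $Q'$.

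(iv) Since $\mathrm Eg_\nu\ge\nu$, $\kappa\ge1/2$ and $g_\nu\ge\pi$,

$$
d(\nu,\kappa)+R(G,\nu)=-\nu\log\kappa-(1-\nu)\log(1-\kappa)-\mathrm E\,h(g_\nu)\ge\mathrm E\,d(g_\nu,\kappa)\ge D_\Gamma.
$$

Equality holds at $\nu=\mathrm E\max(\pi,\kappa)$. Finally, the bracket in (6) is continuous, and it vanishes exactly when $\nu=\kappa$ and $R_\Gamma\le s$. ∎

We use three standard bounds (Csiszár and Körner 2011, Chapter 2). First, $\binom{n}{n\nu}\le e^{nh(\nu)}$. Second, a binomial $(n,\kappa)$ variable equals $n\nu$ with probability between $e^{-nd(\nu,\kappa)}/(n+1)$ and $e^{-nd(\nu,\kappa)}$. Third, the latter also bounds its upper tail when $\nu\ge\kappa$.

## 4 Evaluation of all valid procedures

### 4.1 The best possible rate

Fix $G$ and $\Gamma$. Let $I\to\infty$ with

$$
I^{-1}\log K\to r,\qquad I^{-1}\log S\to s,\qquad I^{-1}\log(1/\alpha)\to a,
$$

where the limits are finite. A fixed level has $a=0$.

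**Theorem 3.**

*(i) If $a<\min\{C-r,\ B_\Gamma(s)\}$, the guaranteed power of the common-bias adjustment tends to 1.*

*(ii) If $a>\min\{C-r,\ B_\Gamma(s)\}$, the guaranteed power of every valid procedure is at most $\alpha+o(1)$, uniformly over procedures. The same holds if $s>R_\Gamma$ or $R_\Gamma=0$.*

When positive, $\min\{C-r,B_\Gamma(s)\}$ is thus the best exponential rate at which a multiplicity-adjusted $P$-value can be guaranteed to fall. It is half the optimal Bahadur slope. By Lemma 2(iv), the case $s=0$ gives (2) and the case $a=0$ gives (3).

### 4.2 The common-bias adjustment attains the rate

The following finite-sample bound contains a term for multiplicity without bias. That term is added to the term for bias, whereas the Bonferroni method would multiply the term for bias by $K$.

**Proposition 4.** *Let $0<\beta<1$ and $t=\log\{2^I(I+1)NS/\beta\}$. In a favorable situation of complexity at most $S$, with probability at least $1-\beta$, every $k$ satisfies*

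$$
\widetilde P_k\le(I+1)N\left[2K\exp\{-I\,C(\widehat Q_k)\}+tN\exp\{-I\,B(\widehat Q_k,\,I^{-1}\log S)\}\right].\tag{8}
$$

**Proof.** Fix a histogram $Q$, a vector $u$ and an integer $n=\nu I$ between $0$ and $I$. Put $\bar\nu=\max(\nu,1-\nu)$ and $W_i=u_iV_i^*$. For each outcome $j$, define

$$
f_j={\Pr}_u(Q_j^*=Q\text{ and exactly }n\text{ of the }W_i\text{ equal }1).
$$

This is a function of column $j$ of the data alone. We bound first its size and then its expectation.

Put $\xi_i=u_ix_{ij}$, so that $V_i^*x_{ij}=W_i\xi_i$. With the $\xi_i$ fixed, there are at most $N$ joint histograms of $(W_i,\xi_i)$. Consider one compatible with the event defining $f_j$. By Lemma 2(i), applied to $(-W,-\xi)$ if $\nu<1/2$, its conditional entropy of $W$ given $\xi$ is at most $h(\nu)-R(Q,\bar\nu)$. It therefore arises from at most $\exp[I\{h(\nu)-R(Q,\bar\nu)\}]$ sequences $(W_i)$. Each sequence has probability $\exp[-I\{h(\nu)+d(\nu,\kappa)\}]$. So, for any column,

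$$
f_j\le b:=N\exp[-I\{d(\nu,\kappa)+R(Q,\bar\nu)\}].\tag{9}
$$

Now let $j$ belong to a group of unaffected outcomes. For each fixed value of $V^*$, the variables $V_i^*x_{ij}$ are independent and symmetric. Given their magnitudes, the nonzero ones have fair independent signs. Counting sign sequences within each magnitude shows that their histogram equals $Q$ with probability at most $e^{-IC(Q)}$. Hence

$$
\mathrm Ef_j\le e^{-IC(Q)}.\tag{10}
$$

Within such a group $\mathcal G$ the $f_j$ are independent. Since $e^z\le1+2z$ on $[0,1]$, (9) and (10) give

$$
\mathrm E\exp\Big(\sum_{j\in\mathcal G}f_j/b\Big)\le\exp\{2|\mathcal G|e^{-IC(Q)}/b\}.
$$

By Markov's inequality, $\sum_{j\in\mathcal G}f_j\le2|\mathcal G|e^{-IC(Q)}+tb$, except with probability $e^{-t}$. For a group consisting of one outcome, the same inequality follows from (9), because $t\ge1$.

There are at most $2^I(I+1)NS$ choices of $u$, $n$, $Q$ and the group. With probability at least $1-\beta$, therefore,

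$$
\sum_{j=1}^Kf_j\le2Ke^{-IC(Q)}+Stb\qquad\text{for all }u,\ n,\ Q.
$$

The $\Pr_u$-probability that some $Q_j^*=Q$ and exactly $n$ of the $W_i$ equal 1 is at most $\sum_jf_j$. It is also at most $e^{-Id(\nu,\kappa)}$. The smaller of these two bounds is at most

$$
2Ke^{-IC(Q)}+tN\exp\Big(-I\big[d(\nu,\kappa)+\{R(Q,\bar\nu)-I^{-1}\log S\}_+\big]\Big).
$$

Since $d(\nu,\kappa)\ge d(\bar\nu,\kappa)$, summing over $n$ and taking $Q=\widehat Q_k$ proves (8). ∎

**Proof of Theorem 3(i).** Let $Y_{ik}\sim G$, and let $G_L$ be the distribution of its rounded value. Write $\pi_L$ and $\widehat\pi$ for the versions of $\pi$ belonging to $G_L$ and $\widehat Q_k$. The rounding partitions are nested and generate the Borel sets, so martingale convergence gives $\mathrm E|\pi_L-\pi|\to0$.

The distance $\delta=\|\widehat Q_k-G_L\|_1$ has expectation at most $\sqrt{m/I}\to0$. Under a maximal coupling of the two distributions of magnitudes, $\mathrm E|\widehat\pi-\pi_L|\le3\delta$. Indeed, unequal magnitudes contribute at most $\delta$, and equal magnitudes contribute at most $2\delta$.

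By Lemma 2(iii), $R(\widehat Q_k,\nu)\to R(G,\nu)$ in probability, uniformly in $\nu$. Hence $C(\widehat Q_k)\to C$ and $B(\widehat Q_k,I^{-1}\log S)\to B_\Gamma(s)$. This convergence does not depend on the other outcomes. Take $\beta=1/I$ in (8). The factors $I+1$, $N$ and $t$ are $e^{o(I)}$, so $\widetilde P_k\le\alpha$ with probability tending to 1, uniformly over the situations considered. ∎

### 4.3 No valid procedure does better

We hide the affected outcome at random among $M$ candidates and compare the result with a study in which nothing is affected.

**Proof of Theorem 3(ii).** Choose $\kappa_0\in\{1/2,\kappa\}$ and $M\le K$ with $I^{-1}\log M\to\mu$. Choose also a random pair $(W,\xi)$ with $W\xi\sim G$ and $\Pr(W=1)=\nu$, and let $J$ be its mutual information. These choices are specified at the end.

Under $\mathbb P_0$, generate the following variables, all independent: fair signs $u_i$; signs $W_i$ equal to 1 with probability $\kappa_0$; and copies $\xi_{ij}$ of $\xi$, for $j\le M$. Set $V_i=u_iW_i$ and $X_{ij}=u_i\xi_{ij}$, with $X_{ij}=0$ for $j>M$. Give the two members of the pair responses $X_{ij}/2$ and $-X_{ij}/2$. Conditionally on the $u_i$ and $\xi_{ij}$, this is a study satisfying (4) in which every hypothesis is true. A valid procedure therefore has $\mathbb P_0(\mathcal R)\le\alpha$, where $\mathcal R$ is the event that something is rejected.

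For $k\le M$, define $\mathbb P_k$ in the same way, except that $(W_i,\xi_{ik})$ has the joint distribution of $(W,\xi)$. Then $Y_{ij}=W_i\xi_{ij}$, $Y_{ik}\sim G$, and $V_i$ is a fair coin independent of $(Y_{i1},\dots,Y_{iK})$. The observed data are thus those of a favorable situation in which each member of pair $i$ would have response $Y_{ij}/2$ under treatment and $-Y_{ij}/2$ under control. Its complexity is at most $\min(M+1,K)$.

Let $\bar{\mathbb P}=M^{-1}\sum_k\mathbb P_k$. Provided each $\mathbb P_k$ describes a situation of complexity at most $S$, the guaranteed power is at most $\bar{\mathbb P}(\mathcal R)$. The likelihood ratio is $d\bar{\mathbb P}/d\mathbb P_0=\Lambda_0\bar\Lambda$, where $\bar\Lambda=M^{-1}\sum_k\Lambda_k$ and

$$
\Lambda_0=\prod_i\frac{p_\nu(W_i)}{p_{\kappa_0}(W_i)},\qquad
\Lambda_k=\prod_i\frac{p(W_i\mid\xi_{ik})}{p_\nu(W_i)}.
$$

Here $p_\nu(1)=\nu=1-p_\nu(-1)$, and $p(\cdot\mid\xi)$ is the conditional distribution of $W$. We derive two bounds.

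First, under $\mathbb P_k$, the law of large numbers gives $I^{-1}\log\Lambda_0\to d(\nu,\kappa_0)$ and $I^{-1}\log\Lambda_k\to J$. Every other $\Lambda_j$, $j\ge1$, has expectation 1. Fix $\varepsilon>0$. By Markov's inequality, $\Lambda_0\bar\Lambda\le\exp[I\{d(\nu,\kappa_0)+(J-\mu)_++\varepsilon\}]$ with $\bar{\mathbb P}$-probability tending to 1. Hence

$$
\bar{\mathbb P}(\mathcal R)\le\alpha\exp[I\{d(\nu,\kappa_0)+(J-\mu)_++\varepsilon\}]+o(1).\tag{11}
$$

Second, suppose $\nu=\kappa_0$, so that $\Lambda_0=1$, and suppose $\mu>J+\varepsilon$. Let $\Lambda_k'=\Lambda_k\mathbf 1\{\Lambda_k\le e^{I(J+\varepsilon)}\}$. Then

$$
\mathrm E_0(\Lambda_k-\Lambda_k')=\mathbb P_k\{\Lambda_k>e^{I(J+\varepsilon)}\}\to0.
$$

Under $\mathbb P_0$, given the $W_i$, the $\Lambda_k$ are independent with expectation 1. The average of the $\Lambda'_k$ therefore has conditional variance at most $e^{I(J+\varepsilon)}/M\to0$. It follows that $\mathrm E_0|\bar\Lambda-1|\to0$. If $J=0$, then $\bar\Lambda=1$ exactly. We conclude that

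$$
\bar{\mathbb P}(\mathcal R)\le\alpha+o(1)\qquad\text{if }\nu=\kappa_0\text{ and either }\mu>J\text{ or }J=0.\tag{12}
$$

For the limit involving $s$, take $\kappa_0=\kappa$ and $M=\max(S-1,1)$. Take $(W,\xi)$ from Lemma 2(i), so that $J=R(G,\nu)$. If $a>B_\Gamma(s)$, use (11) with the $\nu$ that minimizes (6). If $s>R_\Gamma$ or $R_\Gamma=0$, use (12) with $\nu=\kappa$.

For the limit involving $r$, take $\kappa_0=\nu=1/2$ and $M=K$. Let $W$ be independent of $Y\sim G$, and let $\xi=WY$. Then $\xi$ is symmetric and $J=C$. Under $\mathbb P_k$, the $X_{ij}$ with $j\ne k$ are symmetric, mutually independent, and independent of $(V_i,Y_{ik})$. So the data also arise from a favorable situation in which only outcome $k$ is affected, with complexity at most $\min(2,K)$. If $a>C-r$, use (11) when $a>0$ and (12) when $a=0$. ∎

### 4.4 Many outcomes and design sensitivity

At a fixed level, the design sensitivity is the value of $\Gamma$ below which power tends to 1. Theorem 3 and Lemma 2 identify the largest design sensitivity that can be guaranteed.

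If $r>C$, power cannot be guaranteed even at $\Gamma=1$. If $r<C$, the best design sensitivity does not depend on $r$. For $s=0$, it is the essential supremum of $\pi/(1-\pi)$, just as if the affected outcome had been named in advance. For $s>0$, it is the unique solution of $R_\Gamma=s$. When that solution has $\kappa\le\mathrm E\pi$, the equation is

$$
h(\kappa)=\mathrm E\,h(\pi)+s.
$$

A search among $S$ arbitrary outcomes thus acts like adding $I^{-1}\log S$ to the entropy of each sign.

## 5 Comparison with the Bonferroni method and with screening

A *split-sample procedure* with planning fraction $\eta\in[0,1)$ uses $\lfloor\eta I\rfloor$ pairs, in any way, to choose weights $w_k\ge0$ with $\sum w_k\le1$ and a test for each outcome. It computes a $P$-value bound $P_k$ from the differences $Y_{ik}$ in the remaining pairs. It must be valid, and whenever it rejects anything, some rejected hypothesis must have $P_k\le\alpha w_k$.

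This definition includes the Bonferroni and Holm methods applied to a selected set, testing in order, and the fall-back and recycling methods considered by Zhao et al. (2018). The usual Bonferroni method has $\eta=0$. Cross-screening pools the rejections of two such procedures, each with $\eta=1/2$ and level $\alpha/2$.

**Proposition 5.** *Let $s=0$ and*

$$
a_\eta=(1-\eta)D_\Gamma-(r-\eta C)_+.
$$

*If $a>a_\eta$, every split-sample procedure with fraction $\eta$ has guaranteed power at most $\alpha+o(1)$. If $a<a_\eta$, some such procedure has guaranteed power tending to 1. Both statements hold for cross-screening with $a_{1/2}$.*

**Proof.** Suppose $a>a_\eta$, and use the last construction in §4.3, where only outcome $k$ is affected. Choose $b$ with $a+b>(1-\eta)D_\Gamma$, taking $b=0$ if $r\le\eta C$ and $0<b<r-\eta C$ otherwise. At most $e^{bI}$ weights exceed $e^{-bI}$, and none does if $b=0$. For $b>0$, truncating the likelihood ratio of the planning sample gives, for small $\varepsilon$,

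$$
K^{-1}\sum_k\mathbb P_k(w_k>e^{-bI})\le K^{-1}e^{bI}e^{\eta I(C+\varepsilon)}+o(1)\to0.
$$

Given the planning sample, $P_k\le\alpha e^{-bI}$ defines a valid test of one outcome, whose power depends only on $G$. By Theorem 3(ii) with $K=1$, that power tends to 0. Any other way of rejecting $H_k$ involves a false rejection, which has probability at most $\alpha$. For cross-screening, add these bounds for the two halves.

Suppose now $a<a_\eta$. Select the outcomes whose planning histograms have $C(\widehat Q_j)\ge C-\varepsilon$, or select all outcomes if $\eta=0$. The outcome with distribution $G$ is selected with probability tending to 1. By the count that gave (10), the expected number of unaffected outcomes selected is at most

$$
KN\exp\{-\lfloor\eta I\rfloor(C-\varepsilon)\}.\tag{13}
$$

So, with probability tending to 1, at most $\exp[I\{(r-\eta C)_++2\varepsilon\}]$ outcomes are selected. Give them equal weights, and test each separately by (5). For small $\varepsilon$, Theorem 3(i) with $K=1$ completes the proof. ∎

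Table 2 collects the rates. The best planning fraction is $\eta=r/C$.

**Table 2.** Exact rates when $s=0$ and $0<r<C$. A negative entry means failure at every fixed level.

| Method | Rate |
|---|---|
| Bonferroni | $D_\Gamma-r$ |
| Cross-screening | $\min\{D_\Gamma/2,\ (C+D_\Gamma)/2-r\}$ |
| One split, best fraction | $(1-r/C)D_\Gamma$ |
| Best possible | $\min\{D_\Gamma,\ C-r\}$ |

When $\Gamma>1$ and $D_\Gamma>0$, we have $D_\Gamma<C$, and each of the first three rates is strictly below the fourth. Cross-screening then beats the Bonferroni method exactly when

$$
D_\Gamma/2<r<(C+D_\Gamma)/2.
$$

At $\Gamma=1$ its rate is never higher. This makes precise the advice of Zhao et al. (2018) that cross-screening calls for many hypotheses and a nontrivial $\Gamma$.

The bound (13) uses no independence among outcomes, and this has a further consequence. Fix $\alpha$, suppose at most $e^{sI}$ outcomes are affected, and allow the rest any dependence, including common factors. If $r/C+s/R_\Gamma<1$, choose $\eta$ with $r<\eta C$ and $s<(1-\eta)R_\Gamma$. By (13), screening removes every unaffected outcome with probability tending to 1. Applying (5) jointly to the survivors in the remaining pairs then has power tending to 1.

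The lower bounds of §4.3 still apply to this larger class. So under arbitrary dependence, with $S$ counting only affected outcomes, (3) is correct within a factor of two, and it is exact when $s=0$ or $s=r$. We have not determined the exact constant between these cases.

## 6 Many treatments

With many treatments, each hypothesis may have its own bias, and the argument of §4.2 is unavailable. The same is true of many outcomes if the bound $\Gamma$ is believed only for each outcome separately. We solve this problem for sign data at a fixed level, under arbitrary dependence.

Let $A_{ik}\in\{0,1\}$. For instance, $A_{ik}$ may indicate that the case in case-control pair $i$ had the higher dose of exposure $k$. The rows $(A_{i1},\dots,A_{iK})$ are independent, with otherwise arbitrary distributions. Now $H_k$ asserts only that $\Pr(A_{ik}=1)\le\kappa$ for all $i$, and validity is required throughout this model.

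Write $T_k=\sum_iA_{ik}$ and $M(y)=\#\{j:T_j\ge y\}$. Let $F(y)$ be the probability that a binomial $(I,\kappa)$ variable is at least $y$. Put

$$
\alpha'=\frac{\alpha}{2(I+1)^3},\qquad w=1+\Big\lceil\sqrt{(I/2)\log(2/\alpha')}\Big\rceil.
$$

Reject $H_k$ if some integer $y$ with $\kappa I\le y\le T_k-w$ satisfies

$$
M(y-w)\,\frac{F(T_k)}{F(y+w)}\le\alpha'.\tag{14}
$$

Rule (14) screens and tests on the same data, at a threshold chosen afterwards. It resembles the conditional Bonferroni method of Zhao, Small and Su (2019) and Ellis, Pecanka and Goeman (2020), whose guarantees restrict dependence. Here dependence is unrestricted, and the margin $w$ does not depend on $K$. The proof uses partial resampling, a device familiar from the study of multiple peaks in random fields (Chatterjee 2014).

**Proposition 6.** *Rule (14) strongly controls the family-wise error rate at $\alpha$.*

**Proof.** Fix integers $x,y,\mu$ with $\kappa I\le y\le x-w$, $x\le I$ and $0\le\mu\le y$. Let $\mathcal E$ be the event that

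- some true $H_k$ with $\lceil\mathrm ET_k\rceil=\mu$ has $T_k=x$, and
- $M(y-w)\le M_0:=\alpha'F(y+w)/F(x)$.

Every false rejection lies in one of at most $(I+1)^3$ such events. It suffices to prove $\Pr(\mathcal E)\le2\alpha'$.

Form a copy $A'$ of the data $A$ by keeping each row with probability $\rho=(y-\mu)/(x-\mu)$ and otherwise redrawing it from its distribution. Given which rows are kept and their values, $A$ and $A'$ are independent and identically distributed. They are therefore exchangeable, and Jensen's inequality gives

$$
\Pr(\mathcal E)^2\le\Pr(A\in\mathcal E,\ A'\in\mathcal E).\tag{15}
$$

Given $A\in\mathcal E$, let $k$ be the first index satisfying the first condition. The total $T_k'$ is a sum of independent Bernoulli variables, and its conditional expectation is within 1 of $y$. By Hoeffding's inequality, $|T_k'-y|>w$ with conditional probability at most $2e^{-2(w-1)^2/I}\le\alpha'$.

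Next condition on $A'$. For any true $H_j$, we have $\Pr(T_j\ge x\mid A')\le\phi(T_j')$. Here $\phi(z)$ is the probability that the sum of independent binomial $\{z,\rho+(1-\rho)\kappa\}$ and binomial $\{I-z,(1-\rho)\kappa\}$ variables is at least $x$. The function $\phi$ is nondecreasing, and its average over a binomial $(I,\kappa)$ argument is $F(x)$. Hence $\phi(y+w)\le F(x)/F(y+w)$.

If $A'\in\mathcal E$, at most $M_0$ true hypotheses have $|T_j'-y|\le w$. The conditional probability that one of them has $T_j\ge x$ is at most $M_0\phi(y+w)\le\alpha'$.

Splitting the right side of (15) according to whether $|T_k'-y|>w$ now gives $\Pr(\mathcal E)^2\le2\alpha'\Pr(\mathcal E)$. ∎

Fix $\pi\in(\kappa,1)$. In this section, guaranteed power is the infimum of the probability of rejecting $H_k$ when the rows are identically distributed, column $k$ has success probability $\pi$, and at most $S$ columns have success probability other than $1/2$. Dependence among columns is arbitrary.

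Let $t_0\in[1/2,1]$ solve $d(t_0,1/2)=r-s$, with $t_0=1$ if $r-s\ge\log2$. Put $t=\max(t_0,\kappa)$.

**Theorem 7.** *Fix $\alpha$. If $s<d(\pi,\kappa)-d(t,\kappa)$, the guaranteed power of (14) tends to 1. If $s>d(\pi,\kappa)-d(t,\kappa)$, every valid procedure has guaranteed power at most $\alpha+o(1)$.*

**Proof.** Under the first condition, $t<\pi$. Take $y=\lceil tI\rceil$. Since $w=o(I)$,

$$
\mathrm EM(y-w)\le S+Ke^{-Id(t,1/2)+o(I)}\le e^{sI+o(I)}.
$$

Also $I^{-1}\log\{F(T_k)/F(y+w)\}\to d(t,\kappa)-d(\pi,\kappa)$ in probability. Markov's inequality shows that (14) holds with probability tending to 1.

For the converse, suppose first that $t>\pi$. Then $r>d(\pi,1/2)$, and (12) applies to the last construction in §4.3 with $|Y|=1$. We may therefore suppose $t\le\pi$, which implies $s>0$.

Put $\omega=S/(2K)$. Independently for each column, choose its success probability to be $1/2$ with probability $1-\omega$, to be $\pi$ with probability $\omega/2$, and otherwise to be uniform on $[0,1]$. Then draw all entries independently. Writing $b_\theta$ for the binomial $(I,\theta)$ mass function, a column total has mass function

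$$
f(y)=(1-\omega)b_{1/2}(y)+\frac\omega2b_\pi(y)+\frac{\omega}{2(I+1)}.
$$

With probability tending to 1, at most $S$ success probabilities differ from $1/2$, and at least $S/5$ equal $\pi$. Call a column *central* if $|T_j-\pi I|\le I^{2/3}$. If the guaranteed power is $p$, the expected fraction of the $\pi$-columns that are central and rejected is at least $p-o(1)$. So, for any $\varepsilon>0$, at least $\varepsilon S/5$ central columns are rejected with probability at least $p-\varepsilon-o(1)$.

We now give a second explanation of the same data. Let $\gamma=\exp[-I\{r-s-d(t,\kappa)+\varepsilon\}]$. For large $I$, we have $\gamma b_\kappa(y)\le f(y)$ for every $y$:

- If $y\ge tI$ or $t=\kappa$, then $\gamma b_\kappa(y)\le e^{-I(r-s+\varepsilon)}$, which is below the last term of $f$.
- Otherwise $t=t_0$ and $y<tI$. Since $b_\kappa/b_{1/2}$ is nondecreasing, $\gamma b_\kappa(y)\le e^{-\varepsilon I}b_{1/2}(y)$, which is below the first term.

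All these distributions of columns are uniform given the total. The same data can thus be generated by making each column, with probability $\gamma$, a sequence of independent Bernoulli $(\kappa)$ variables, and otherwise a fixed sequence drawn from the remaining mass. Given these choices, the rows are independent, and every column of the first kind satisfies its null hypothesis.

Given the data, the kinds of the columns are independent. For a central column, $f(T_j)\le e^{-I(r-s)+o(I)}$, because $t_0\le\pi$. Its conditional probability of being of the first kind is therefore

$$
\frac{\gamma b_\kappa(T_j)}{f(T_j)}\ge\lambda:=\exp\big[-I\{d(\pi,\kappa)-d(t,\kappa)+\varepsilon\}-o(I)\big].
$$

For small $\varepsilon$, $S\lambda\to\infty$. Validity now gives

$$
\alpha\ge\{p-\varepsilon-o(1)\}\{1-(1-\lambda)^{\varepsilon S/5}\}=p-\varepsilon-o(1).
$$

Letting $\varepsilon\downarrow0$ completes the proof. ∎

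When $s=0$, Theorems 3 and 7 give the same boundary for sign data, namely $r=C$. When $s=r$, Theorem 7 gives $r=D_\Gamma$, so the Bonferroni method is optimal, whereas Theorem 3 gives $r=R_\Gamma$. The reduction from 329 to 37 pairs in Table 1 therefore measures the value of knowing that one biased treatment assignment produced all of the outcomes.
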